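\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{warning}{Warning}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ddiv}{div}
\numberwithin{equation}{section}

\title{Special divisors on all smooth curves in a del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pareschi showed that, on a del Pezzo surface of degree at least $3$, the smooth curves in a complete linear system share the same gonality and Clifford index. We prove the corresponding statement for linear series of every rank and degree: if one smooth curve in the system has a $g^r_d$, then all of them do. More precisely, every line bundle on every smooth member deforms to the general member without changing its anticanonical Hilbert function. The theorem also holds for weak del Pezzo surfaces, and the bound on the degree of the surface is sharp.
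\end{abstract}

\maketitle

\section{Introduction}

The first question of Brill-Noether theory is which linear series exist on a given smooth curve $C$ of genus $g$. In other words, one asks which of the loci
\[W^r_d(C) := \{A \in \Pic^d(C) : h^0(C, A) \geq r+1\}\]
are non-empty. For a general curve, the answer is given by the inequality $\rho(g,r,d) := g - (r+1)(g-d+r) \geq 0$ (see \cite{ACGH}). For an arbitrary curve, it is recorded by the \textit{gonality sequence} $d_r(C) := \min\{d : W^r_d(C) \neq \varnothing\}$.

Curves on a fixed surface are usually far from general. For instance, a quartic section of a smooth cubic surface has genus $19$. It carries a $g^3_{12}$, for which $\rho = -21$, and each of the $27$ conic bundles on the surface cuts out a $g^1_8$, for which $\rho = -5$. These series come from the surface, so they persist as the curve moves in its linear system. It is much less clear whether special smooth members of the system can have series that the general member lacks.

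For pencils, this problem has a long history. Harris and Mumford conjectured that linearly equivalent smooth curves on a K3 surface have the same gonality. Donagi and Morrison found a counterexample \cite{DM}, which turned out to be the only one \cite{CP, K2}, and Green and Lazarsfeld proved that the Clifford index is always constant \cite{GL}. On del Pezzo surfaces, the behavior of the gonality and Clifford index was determined by Pareschi in degree at least $2$ \cite{P} and by Knutsen in degree $1$ \cite{K1}. See \cite{LC, CC} for other rational surfaces.

Less is known for arbitrary $r$. By Max Noether's theorem \cite{H}, the gonality sequence of a smooth plane curve depends only on its degree. Larson and Vemulapalli describe the Brill-Noether theory of the \textit{general} curve in each class on a Hirzebruch surface \cite{LV}. To our knowledge, the higher rank form of the Harris-Mumford question has remained open for del Pezzo surfaces, and in particular for cubic surfaces: is the whole gonality sequence constant on the smooth curves in a linear system?

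We show that it is, as a consequence of a stronger statement about deformations. We work over $\cc$. Let $S$ be a \textit{weak del Pezzo surface}, meaning a smooth projective surface with $-K_S$ nef and big. Given a line bundle $L$ on $S$, let $U \subset |L|$ be the open set of smooth connected curves, and let $\Pic^d_U \to U$ be the relative Picard variety. For a line bundle $A$ on $C \in U$, write $A(j) := A \otimes \O_C(-jK_S)$. Each function $h \colon \zz \to \zz$ defines a locally closed subset
\[\Sigma_h := \{(C, A) \in \Pic^d_U : h^0(C, A(j)) = h(j) \text{ for all } j\}.\]

\begin{theorem} \label{main}
Let $S$ be a weak del Pezzo surface with $K_S^2 \geq 3$, and suppose the curves in $U \subset |L|$ have genus $g \geq 2$. Then for every $h$, every irreducible component of $\Sigma_h$ dominates $U$.
\end{theorem}

The next example, which is well known (see \cite{P, K1}), shows that the hypothesis on $K_S^2$ is needed.

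\begin{Example}[$K_S^2 = 2$, $L = -2K_S$]
Let $S$ be the double cover $w^2 = Q$ of $\pp^2$ branched along a smooth quartic. The curves in $|-2K_S|$ have genus $3$ and equations $aw = q$, where $a \in \cc$ and $q$ is a quadratic form. The smooth ones are plane quartics when $a \neq 0$ and are hyperelliptic when $a = 0$. Thus a $g^1_2$ exists only along a hyperplane in $|L|$.
\end{Example}

Write $\W^r_d \subset \Pic^d_U$ for the union of the loci $W^r_d(C)$.

\begin{Corollary} \label{cor}
Under the hypotheses of Theorem \ref{main}, the following hold for all $r$ and $d$.
\begin{enumerate}
\item Every irreducible component of $\W^r_d$ surjects onto $U$.
\item If one curve in $U$ has a $g^r_d$, then every curve in $U$ does. In particular, the gonality sequence is constant on $U$.
\item The dimension of $W^r_d(C)$ is constant away from a closed subset of $U$ of codimension at least $2$.
\end{enumerate}
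\end{Corollary}

\begin{warning}
We do not prove that the closed subset in (3) is empty. The scheme structure of $W^r_d(C)$ certainly can vary: on a quadric section of a cubic surface, the two $g^1_3$'s come together when the quadric becomes a cone.
\end{warning}

The loci $\Sigma_h$ need not have the expected dimension, and we do not attempt to compute their dimensions. Instead, we fix an anticanonical curve $D$ and refine the $\Sigma_h$ using twists of $A$ by the points of $C \cap D$. We show that the refined strata are coisotropic for a natural $2$-form. If a stratum lies over too small a subvariety of $U$, this forces its closure to be invariant under translation by a non-zero abelian subvariety of the Jacobian, which we rule out when $D$ is very general.

Several ingredients are adapted from other settings. The $2$-form is a version of the Poisson structure on moduli of sheaves on a Poisson surface \cite{B}, written in the divisor coordinates used for integrable systems \cite{Hu}. Proving coisotropy one hypersurface at a time is the method of Ginzburg's theorem on solvable group actions \cite[\S 1.5]{CG}. Our induction on simple reflections is modeled on Deodhar's decomposition \cite{De}, and the affine symmetric group already plays a central role in the Brill-Noether theory of covers of $\pp^1$ \cite{LLV}. We prove what we need from these ideas directly.

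\section{Framed line bundles}

From now on $K_S^2 \geq 3$ and $g \geq 2$. All subvarieties carry their reduced structure. We use the following standard facts (see \cite[Chapter 8]{Do}). The surface $S$ is rational, and its irreducible curves of negative self-intersection are smooth rational $(-1)$- and $(-2)$-curves. The system $|-K_S|$ is base point free, its general member is a smooth curve of genus $1$, and it defines an embedding away from the $(-2)$-curves. By Serre duality and Kawamata-Viehweg vanishing,
\begin{equation} \label{van}
H^0(S, nK_S) = H^1(S, nK_S) = 0 \qquad \text{for } n \geq 1.
\end{equation}
For $C \in U$, restriction gives a surjection $H^0(S, L) \to H^0(C, L)$ and an isomorphism $H^0(S, K_S + L) \cong H^0(C, K_C)$. Since $|-K_S|$ maps $C$ birationally to its image, $m := -K_S \cdot C$ is at least $3$.

Fix a section $\sigma \in H^0(S, -K_S)$ whose zero locus $D$ is smooth. Fix a second section $\sigma'$, not proportional to $\sigma$, and set $x = \sigma/\sigma'$. The rational $2$-form $\Omega = 1/\sigma$ has a simple pole along $D$. Near a point of $D$ where $\sigma' \neq 0$ we may write
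\[\Omega = \frac{dx}{x} \wedge \beta\]
with $\beta$ holomorphic. The restriction $\varpi = \beta|_D$ is the residue of $\Omega$.

Let $T$ be the variety of tuples $t = (C, p_1, \ldots, p_m)$ such that $C \in U$ meets $D$ transversally in the points $p_i$, and $\sigma'(p_i) \neq 0$ for all $i$. It is \'etale over $U$. We write $Z = p_1 + \ldots + p_m$. Note that $x$ is a local coordinate on $C$ at each $p_i$.

A tangent vector $v$ to $T$ is a section of the normal bundle $L|_C$. Contracting it with $\Omega$ gives a $1$-form $\eta_v$ on $C$, and $v \mapsto \eta_v$ is the adjunction isomorphism
\begin{equation} \label{tan}
T_tT = H^0(C, L) \cong H^0(C, K_C(Z)).
\end{equation}
The subspace $H^0(C, K_C)$ corresponds to the image of $\sigma \cdot H^0(S, K_S + L)$. Lifting $v$ near $p_i$ to a vector field killed by $dx$, we find
\begin{equation} \label{res}
\Res_{p_i} \eta_v = -\varpi(dp_i(v)).
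\end{equation}

A \textit{framing} of a line bundle $A$ on $C$ is a tuple $e = (e_1, \ldots, e_m)$ of non-zero vectors $e_i \in A|_{p_i}$. Let $P \to T$ be the smooth variety parametrizing isomorphism classes of triples $(t, A, e)$ with $\deg A = d$. Its fiber over $t$ is a torsor under the generalized Jacobian $J_Z$, which is an extension
\[1 \to \Gm^m/\Gm \to J_Z \to J \to 1\]
of the Jacobian $J$ of $C$ by a torus. The space $\Lie J_Z$ is dual to $H^0(C, K_C(Z))$, and the Lie algebra of the torus is the annihilator of $H^0(C, K_C)$ \cite[Chapter V]{S}. A non-zero rational section $s$ of a framed line bundle has \textit{leading coefficients} $c_i(s) \in \cc^*$, defined by $s = c_i(s) x^{k_i} e_i + \cdots$ at $p_i$.

\begin{Lemma} \label{form}
There is a holomorphic $2$-form $\omega$ on $P$ with the following property. Let $B \to P$ be a holomorphic map from a connected manifold, and let $s$ be a meromorphic section of the corresponding family of line bundles. Suppose that
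\[\ddiv s = \sum_a n_a z_a + \sum_i k_i p_i,\]
where the $z_a$ are sections of the family of curves which are disjoint from the $p_i$. View the $z_a$ as maps $B \to S \smallsetminus D$ and the $p_i$ as maps $B \to D$. Then the pullback of $\omega$ to $B$ is
\begin{equation} \label{omega}
\sum_a n_a \, z_a^*\Omega - \sum_i d\log c_i(s) \wedge p_i^*\varpi.
\end{equation}
\end{Lemma}

\begin{proof}
Such sections exist analytically locally on $P$. Indeed, for $n \gg 0$ we may choose a section of $A(nZ)$ with simple zeros, none on $Z$, and extend it to nearby fibers. The expression \eqref{omega} is additive under products of sections. It therefore suffices to show that it vanishes when $s$ is replaced by a meromorphic function $\varphi$ whose divisor has the stated form. By continuity, we may work over an open subset of $B$ on which distinct $z_a$ are disjoint.

Consider the $3$-form $d\log\varphi \wedge \Omega$ on the family of curves. It has a logarithmic pole along $z_a$ with residue $n_a z_a^*\Omega$. Near $p_i$, write $\varphi = x^{k_i}u$ with $u$ a unit. Then
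\[d\log \varphi \wedge \Omega = -\frac{dx}{x} \wedge d\log u \wedge \beta,\]
which is logarithmic with residue $-d\log c_i(\varphi) \wedge p_i^*\varpi$. There are no other poles. On the fiber over $b \in B$, our $3$-form induces a meromorphic $1$-form with values in $\bigwedge^2 T_b^*B$ having these residues. They sum to zero by the residue theorem.
\end{proof}

\begin{Lemma} \label{pair}
Let $w \in \Lie J_Z$ be a vertical tangent vector to $P$. Let $v$ be any tangent vector at the same point, and let $\eta_v$ be its image under \eqref{tan}. Then $\omega(w, v) = -\langle w, \eta_v \rangle$. In particular, $\omega$ is non-degenerate.
\end{Lemma}

\begin{proof}
We have $dp_i(w) = 0$, and $dz_a(w)$ is tangent to $C$. Hence \eqref{res} and \eqref{omega} give
\[-\omega(w, v) = \sum_a n_a \, \eta_v(dz_a(w)) - \sum_i \Res_{p_i}(\eta_v) \cdot d\log c_i(s)(w).\]
The right side is the differential of the Abel-Jacobi map to $J_Z$, evaluated on $\eta_v$. That is, it equals $\langle w, \eta_v \rangle$. Thus the vertical tangent space is isotropic and pairs perfectly with $T_tT$.
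\end{proof}

An irreducible locally closed subvariety $W \subset P$ is \textit{coisotropic} if $(TW)^\perp \subset TW$ at its general point, where $\perp$ is taken with respect to $\omega$. The inclusion then holds at every smooth point of $W$.

\begin{Lemma} \label{cut}
Let $W \subset P$ be coisotropic and let $f$ be a non-constant regular function on $W$. Suppose that at a general point there is a vector $X \in TW$ with $\omega(X, \cdot)|_{TW} = df$. Then every irreducible component of $\{f = 0\}$ is coisotropic.
\end{Lemma}

\begin{proof}
At a general point, $\ker df = TW \cap X^\perp$ has orthogonal complement $(TW)^\perp + \cc X$. This lies in $TW \cap X^\perp$, so $\ker df$ is a coisotropic subspace.

Let $\nu \colon \widetilde W \to W$ be the normalization, and let $E \subset \widetilde{W}$ be a prime divisor lying over a given component of $\{f = 0\}$. Near a general point $y \in E$, the variety $\widetilde W$ is smooth and $\nu^*f = u^n$, where $u$ is an analytic local equation for $E$. Since $\nu|_E$ is finite, it is an immersion at $y$. Thus $d\nu$ is injective on $\ker du$ at $y$, and hence near $y$. The spaces $d\nu(\ker du)$ therefore vary continuously near $y$. They are coisotropic on a dense set, so $d\nu(T_yE)$ is coisotropic too.
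\end{proof}

Say that a point of $J$ is a \textit{generator} if its multiples are Zariski dense in $J$. Let $T^\circ \subset T$ be the set where $p_i - p_j$ is a generator for all $i \neq j$.

\begin{Lemma} \label{gen}
The complement of $T^\circ$ is a countable union of closed subvarieties of $T$. For any given $C \in U$, if $\sigma$ is very general and $\sigma'$ is general, then $C$ is the image of a point of $T^\circ$.
\end{Lemma}

\begin{proof}
By Poincar\'e reducibility, a point of $J$ fails to be a generator exactly when some non-zero endomorphism of $J$ kills it. The endomorphism scheme of the relative Jacobian is a countable disjoint union of schemes finite and unramified over $T$. This proves the first claim.

Now fix $C$. The Jacobian has countably many proper closed subgroups, and none of them contains $C - C$. Hence $p - q$ is a generator for very general $(p, q) \in C \times C$. Consider the triples $(D, p, q)$ in which $p, q \in C$ have distinct anticanonical images and $D \in |-K_S|$ contains both. They form a projective bundle over a dense open subset of $C \times C$, and so an irreducible variety. This variety is generically finite over $|-K_S|$, and its fiber over a general $D$ consists of all pairs of distinct points of $C \cap D$. The triples for which $p - q$ is not a generator lie in countably many proper closed subvarieties, none of which can dominate $|-K_S|$.
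\end{proof}

\section{Chains of twists}

A \textit{chain} is a sequence $D_\bullet = (D_k)_{k \in \zz}$ of formal integer combinations of $p_1, \ldots, p_m$ such that
\[\deg D_k = k, \qquad D_k \leq D_{k+1}, \qquad D_{k+m} = D_k + Z.\]
Thus each step adds one point, and any $m$ consecutive steps add each $p_i$ once. A \textit{$D_\bullet$-stratum} is a subset of $P$ obtained by prescribing $h^0(C, A(D_k))$ for every $k$. Only the $k$ with $0 \leq d + k \leq 2g-2$ matter, so there are finitely many non-empty $D_\bullet$-strata, and they are locally closed.

Fix an index $k$, and put $p = D_k - D_{k-1}$ and $q = D_{k+1} - D_k$. Adding these two points in the opposite order gives a new chain $s_kD_\bullet$. It is obtained by replacing $D_l$ with $D_l - p + q$ for all $l \equiv k \pmod m$.

Any two chains are connected by finitely many such moves. To see this, let $\tau_i$ be the first index at which $p_i$ appears with coefficient $1$. The $\tau_i$ determine the chain, are distinct modulo $m$, and sum to $\binom{m+1}{2}$. In other words, they form the window of an affine permutation, and the moves $s_k$ act as the Coxeter generators of the affine symmetric group \cite[\S 8.3]{BB}.

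To compare the strata for $D_\bullet$ and $s_kD_\bullet$, define a \textit{$k$-face} to be a subset $\Phi \subset P$ obtained by prescribing $h^0(C, A(D_l))$ for all $l \not\equiv k \pmod m$. At a point of $\Phi$, the framing and the coordinate $x$ give inclusions
\[V_j := H^0(C, A(D_{k+1+jm}))/H^0(C, A(D_{k-1+jm})) \subset \cc^2,\]
which record the coefficients of the lowest allowed powers of $x$ at $p$ and at $q$. The dimension of each $V_j$ is constant on $\Phi$. The function $1/x$ on $C$ has polar divisor $Z$, and multiplying by it shows that $V_j \subset V_{j+1}$. There are now two possibilities.

\begin{enumerate}
\item[(I)] No $V_j$ is a line. Then $\Phi$ is a single stratum for both $D_\bullet$ and $s_kD_\bullet$.
\item[(II)] Some $V_j$ is a line. All such $V_j$ coincide, and the ratio of the coefficient at $p$ to the coefficient at $q$ defines a map
\[f \colon \Phi \to \pp^1.\]
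It is a morphism by Grauert's theorem. The $D_\bullet$-strata in $\Phi$ are $\{f = \infty\}$ and $\{f \neq \infty\}$, while the $s_kD_\bullet$-strata are $\{f = 0\}$ and $\{f \neq 0\}$. In each pair, the values of $h^0$ on the first stratum exceed those on the second by $1$ at the indices $k + jm$ with $\dim V_j = 1$, and agree with them elsewhere.
\end{enumerate}

The following lemma supplies the vector $X$ needed in Lemma \ref{cut}. It arises as the tangent vector to an explicit pencil of curves.

\begin{Lemma} \label{flow}
Let $\Phi$ be a $k$-face of type \textup{(II)}. Let $W$ be an irreducible component of $\Phi$ on which $f$ is not identically $0$ or $\infty$. Then $f$ is non-constant on $W$, and at a general point of $W$ there is a vector $X \in TW$ with $\omega(X, \cdot)|_{TW} = df$.
\end{Lemma}

\begin{proof}
Rescaling the framing preserves $W$ and rescales $f$, which proves the first claim. After shifting $k$ by a multiple of $m$, we may assume that $V_0$ is a line.

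Over the open subset of $W$ where $\Phi$ is smooth, the spaces $H^0(C, A(D_{k+1}))$ form a vector bundle. Let $B$ be its total space, and fix a general point $(t, A, e, s) \in B$. In an analytic neighborhood of this point, the divisor of the tautological section has the form required in Lemma \ref{form}.

As a section of $A(D_{k+1})$, the section $s$ is non-zero at both $p$ and $q$. By Serre duality, the values at $p$ and $q$ of the sections of $K_C \otimes A^{-1}(-D_{k-1})$ form the annihilator of $V_0$. So this bundle also has a section $s'$ which is non-zero at both points. Let $\Gamma$ and $\Gamma'$ be the effective divisors of zeros of $s$ and $s'$. The product
\[\eta = ss' \in H^0(C, K_C(p + q))\]
has non-zero, opposite residues at $p$ and $q$. Regard $\eta$ as a section of $L|_C$ using \eqref{tan}, and lift it to $G \in H^0(S, L)$. Then $G$ cuts out on $C$ the divisor
\[\Gamma + \Gamma' + Z', \qquad \text{where } Z' = Z - p - q.\]

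Let $F$ be an equation for $C$, and set $C_u = \{F + uG = 0\}$ for $u$ in a small disc. This is an arc in $T$ along which the points of $Z'$ stay fixed, while $p$ and $q$ move. The base scheme $\{F = G = 0\}$ is the divisor cut by $G$ on each $C_u$. In particular, its subschemes $\Gamma$ and $\Gamma'$ are divisors on each $C_u$, and $L|_{C_u} \cong \O_{C_u}(\Gamma + \Gamma' + Z')$. Define $A_u$ by the first formula below. The second then follows from adjunction:
\begin{equation} \label{Au}
A_u(D_{k+1}) = \O_{C_u}(\Gamma), \qquad K_{C_u} \otimes A_u^{-1}(-D_{k-1}) \cong \O_{C_u}(\Gamma').
\end{equation}
Let $s_u$ be the canonical section of $\O_{C_u}(\Gamma)$, so that $(A_0, s_0) \cong (A, s)$. Its order at each $p_i$ is independent of $u$. We frame $A_u$ so that $c_i(s_u) = c_i(s)$ for all $i$.

We claim that this arc in $P$ stays in $\Phi$. Let $l \not\equiv k \pmod m$. If $l < k$, then $D_{k-1} - D_l = jZ + Z''$ with $j \geq 0$ and $0 \leq Z'' \leq Z'$. Put $\Delta = \Gamma' + Z''$. This is a subscheme of the base scheme of the pencil, so as a subscheme of $S$ it does not depend on $u$. By \eqref{Au}, there is an exact sequence
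\[0 \to \O_S((j+1)K_S) \to \mathcal{I}_\Delta(L + (j+1)K_S) \to A_u(D_l) \to 0.\]
Now \eqref{van} gives
\[h^0(C_u, A_u(D_l)) = h^0(S, \mathcal{I}_\Delta(L + (j+1)K_S)),\]
which is independent of $u$. If $l > k$, then $D_l - D_{k+1} = jZ + Z''$, again with $j \geq 0$ and $0 \leq Z'' \leq Z'$. The same argument with $\Delta = \Gamma + Z''$ shows that $h^0(C_u, K_{C_u} \otimes A_u^{-1}(-D_l))$ is independent of $u$. The claim follows by Riemann-Roch.

Together with $s_u$, we have thus constructed an arc in $B$. Let $\widetilde X$ be its tangent vector, whose image in $T_tT$ corresponds to $\pm\eta$. Along the arc, the zeros of $s_u$ away from $D$ are fixed points of $S$, and the $c_i(s_u)$ are constant. Hence, for any $v$ tangent to $B$, formulas \eqref{res} and \eqref{omega} give
\[\omega(\widetilde X, v) = \sum_i \varpi(dp_i(\widetilde X)) \cdot d\log c_i(s)(v) = \pm \Res_p(\eta) \cdot d\log f(v).\]
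Since $B \to W$ is a submersion and $\Res_p \eta \neq 0$, a multiple of the image of $\widetilde X$ in $TW$ is the desired vector $X$.
\end{proof}

\section{Tangent spaces to strata}

We now use the assumption that the differences $p_i - p_j$ are generators. It enters in two ways: first to move a given line bundle into an open stratum, and then to exclude abelian subvarieties.

\begin{prop} \label{coiso}
Let $\zeta \in P$ be a point lying over $T^\circ$. For any chain $D_\bullet$, every irreducible component of a $D_\bullet$-stratum whose closure contains $\zeta$ is coisotropic.
\end{prop}

\begin{proof}
Write $\zeta = (t, A, e)$. We first find one chain for which the statement holds. Given any chain $D_\bullet$, the line bundles $A' \in \Pic^d(C)$ satisfying
\[h^0(C, A'(D_k)) = \max\{0, d + k - g + 1\} \quad \text{for all } k\]
form a non-empty open set. Since $p_1 - p_2$ is a generator, this set contains $A(np_1 - np_2)$ for some $n$. For the chain $D_\bullet + np_1 - np_2$, the point $\zeta$ therefore lies in a stratum which is open in $P$. The components of this stratum are coisotropic, and no other stratum has $\zeta$ in its closure.

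It remains to show that if the statement holds for $s_kD_\bullet$, then it holds for $D_\bullet$. Let $W$ be a component of a $D_\bullet$-stratum with $\zeta \in \overline W$. Let $\Phi$ be the $k$-face containing $W$, and let $W'$ be a component of $\Phi$ containing $W$. Since $\Phi$ is a finite union of $s_kD_\bullet$-strata, $W'$ has the same closure as a component of one of them. Thus $W'$ is coisotropic by hypothesis.

If $W$ is dense in $W'$, we are done. Otherwise, the stratum containing $W$ is not open in $\Phi$. So $\Phi$ has type (II), $W$ is a component of $\{f = \infty\}$, and $f$ is not identically $0$ or $\infty$ on $W'$. By Lemma \ref{flow}, we may apply Lemma \ref{cut} to the regular function $1/f$ on $W' \cap \{f \neq 0\}$. This shows that $W$ is coisotropic.
\end{proof}

\begin{prop} \label{image}
Let $W$ be an irreducible component of a $D_\bullet$-stratum whose closure contains a point over $T^\circ$. Let $Y$ be the closure of its image in $T$. Then at every smooth point $t \in Y$, the tangent space $T_tY$ contains $H^0(C, K_C)$.
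\end{prop}

\begin{proof}
The statement depends only on $\overline W$, so we may change the chain as long as $\overline W$ remains the closure of a component of a stratum. Among such chains, choose one which maximizes
\begin{equation} \label{sum}
\sum_{l \in \zz} \bigl(h^0(C, A(D_l)) - \max\{0, d + l - g + 1\}\bigr)
\end{equation}
at the general point of $W$. This is possible because \eqref{sum} is at most $g(2g-1)$.

Let $k$ be the largest index with $h^0(C, A(D_k)) = 0$ on $W$, and let $\Phi$ be the $k$-face containing $W$. Then $V_0$ is a line, so $\Phi$ has type (II), and $W$ is a component of the open subset $\{f \neq \infty\}$. If $f$ vanished identically on $W$, then $W$ would be a component of the $s_kD_\bullet$-stratum $\{f = 0\}$, for which \eqref{sum} is larger. Hence Lemma \ref{flow} applies. By Proposition \ref{coiso}, at the smooth points of $W$ we have
\begin{equation} \label{null}
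(TW)^\perp \subset TW \qquad \text{and} \qquad df|_{(TW)^\perp} = 0.
\end{equation}
The second statement holds because, at a general point, $df = \omega(X, \cdot)$ with $X \in TW$.

Let $\zeta = (t, A, e)$ be a very general point of $W$. Then $f(\zeta) \neq 0$, the point $t$ is a smooth point of $Y$, and $t \in T^\circ$ by Lemma \ref{gen}. Let
\[\xi \in T_t^*T = H^0(C, K_C(Z))^\vee = \Lie J_Z\]
be conormal to $Y$. It suffices to show that $\xi$ annihilates $H^0(C, K_C)$, since the conclusion then extends to all smooth points of $Y$ by continuity.

Choose a function $\psi$ near $t$ which vanishes on $Y$ and has $d\psi_t = \xi$. Its differential defines a vertical vector field $w$ on $P$ which is translation invariant on each fiber. By Lemma \ref{pair}, $\omega(w, \cdot) = -d\psi$, so $w \in (TW)^\perp$ along the smooth locus of $W$. By \eqref{null}, $w$ is tangent to $W$ and kills $f$. Hence, for small $u \in \cc$,
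\[\exp(u\xi) \cdot \zeta \in W \qquad \text{and} \qquad f(\exp(u\xi) \cdot \zeta) = f(\zeta).\]
Let $H \subset J_Z$ be the Zariski closure of $\exp(\cc\xi)$. It is a connected algebraic group, in which the elements $\exp(u\xi)$ with $u$ small are already Zariski dense. It follows that $H \cdot \zeta \subset \overline W$, and that
\begin{equation} \label{const}
f(\gamma \cdot \zeta) = f(\zeta) \qquad \text{for all } \gamma \in H \text{ with } \gamma \cdot \zeta \in W.
\end{equation}

Let $p$ and $q$ be the two points used to define $f$. Forgetting the framing at the other points gives a homomorphism $J_Z \to J_{p+q}$, where
\begin{equation} \label{ext}
1 \to \Gm \to J_{p+q} \to J \to 1.
\end{equation}
Let $H'$ be the image of $H$ in $J_{p+q}$. Suppose $\gamma \in H$ maps to $\lambda \in \Gm$. Then $\gamma$ changes only the framing, so $\gamma \cdot \zeta \in W$ and $f(\gamma \cdot \zeta) = \lambda^{\pm 1}f(\zeta)$. By \eqref{const}, $\lambda = 1$. Therefore $H'$ maps isomorphically onto an abelian subvariety $J' \subset J$, and \eqref{ext} splits over $J'$.

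The fiber of \eqref{ext} over a line bundle $M \in J$ is the set of isomorphisms $M|_p \cong M|_q$. Thus the class of this $\Gm$-torsor is $\pm(p - q)$ under the autoduality $\Pic^0(J) \cong J$. We have shown that $p - q$ lies in the kernel of the surjection
\[J \cong \Pic^0(J) \to \Pic^0(J').\]
Since $p - q$ is a generator, $J' = 0$. Hence $H$ lies in the torus of $J_Z$, and so $\xi$ annihilates $H^0(C, K_C)$.
\end{proof}

As $\sigma$ varies, Proposition \ref{image} produces different subspaces of the tangent space to $|L|$. The next lemma shows that they span it.

\begin{Lemma} \label{mult}
Suppose $L \cdot E > 0$ for every $(-1)$-curve $E \subset S$. Then the multiplication map
\[H^0(S, -K_S) \otimes H^0(S, K_S + L) \to H^0(S, L)\]
is surjective.
\end{Lemma}

\begin{proof}
Let $N = K_S + L$. Then $h^0(S, N) = g \geq 2$, and $N$ has non-negative degree on all $(-1)$- and $(-2)$-curves. Hence $N$ is nef and non-trivial. The image of the multiplication map contains $\sigma \cdot H^0(S, N)$, which is the kernel of restriction to $D$. It therefore suffices to show that the image surjects onto $H^0(D, L)$. Note that $H^0(S, -K_S) \to H^0(D, -K_S)$ is surjective, because $H^1(S, \O_S) = 0$.

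First suppose $N^2 > 0$. Then $H^1(S, N + K_S) = 0$ by Kawamata-Viehweg vanishing, so $H^0(S, N) \to H^0(D, N)$ is surjective. The Hodge index theorem gives $(N \cdot D)^2 \geq 3$, so $N \cdot D \geq 2$. On a curve of genus $1$, multiplication of sections is surjective for two line bundles of degrees at least $3$ and at least $2$ \cite[Theorem 6]{M}. This settles the first case.

Now suppose $N^2 = 0$. Since $N - K_S$ is nef and big, the base point free theorem \cite[Theorem 3.3]{KM} shows that $|nN|$ is free for all $n \gg 0$. Hence $N \sim jR$ for some $j \geq 1$, where $R$ is the fiber class of a morphism $S \to \pp^1$ with connected fibers. The Hodge index theorem gives $R \cdot D > 0$, so $R \cdot D = 2$ by adjunction. For $i \geq 0$, the class $-K_S + (i-1)R$ has degree $K_S^2 - 2 + 2i > 0$ on $D$. By the base point free pencil trick, the map
\[H^0(S, R) \otimes H^0(D, -K_S + iR) \to H^0(D, -K_S + (i+1)R)\]
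is therefore surjective. Applying this for $i = 0, \ldots, j-1$ finishes the proof.
\end{proof}

\section{Proof of Theorem and Corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $L \cdot E = 0$ for some $(-1)$-curve $E$. Contracting $E$ gives a weak del Pezzo surface $S'$ of higher degree, and $L$ is the pullback of a line bundle $L'$. The curves in $U$ are disjoint from $E$. Thus $U$ is identified with an open subset of $|L'|$, and the bundles $\O_C(-K_S)$ and $\O_C(-K_{S'})$ agree. The theorem for $S'$ then implies the theorem for $S$. We may therefore assume that Lemma \ref{mult} applies.

Let $\Sigma$ be an irreducible component of $\Sigma_h$, and let $Y_0 \subset U$ be the closure of its image. Fix $(C_0, A_0) \in \Sigma$. By Lemma \ref{gen}, for very general $\sigma$ and general $\sigma'$ there is a point $t_0 \in T^\circ$ over $C_0$. Let $\zeta \in P$ be a point over $t_0$ which maps to $(C_0, A_0)$. Let $\widetilde \Sigma$ be an irreducible component of the preimage of $\Sigma$ in $P$ which contains $\zeta$. Because $P \to \Pic^d_U$ is smooth, $\widetilde\Sigma$ dominates $\Sigma$ and is a component of the preimage of $\Sigma_h$.

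Choose a chain with $D_0 = 0$. Then $A(D_{jm}) \cong A(j)$, so the preimage of $\Sigma_h$ is a finite union of $D_\bullet$-strata. Hence $\widetilde \Sigma$ has the same closure as a component $W$ of one of these strata, and Proposition \ref{image} applies to $W$. Since $T \to U$ is \'etale, we conclude that at a general point $C \in Y_0$, the subspace $T_CY_0 \subset H^0(C, L)$ contains the image of $\sigma \cdot H^0(S, K_S + L)$.

Apply this to each member of a very general basis of $H^0(S, -K_S)$. By Lemma \ref{mult}, we obtain $T_CY_0 = H^0(C, L)$ at a general point of $Y_0$. Since $U$ is irreducible, $Y_0 = U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The closed subset $\W^r_d$ is a finite union of loci $\Sigma_h$. Each of its components is therefore the closure of a component of some $\Sigma_h$, and so dominates $U$ by Theorem \ref{main}. Being proper over $U$, it surjects onto $U$. This proves (1), and (2) follows at once.

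For (3), let $\W$ be a component of $\W^r_d$. Let $U' \subset U$ be an irreducible component of the closed set over which the fibers of $\W$ have dimension greater than $\dim \W - \dim U$. The preimage of $U'$ is a proper closed subset of $\W$, so
\[\dim U' + (\dim \W - \dim U + 1) \leq \dim \W - 1.\]
Thus $U'$ has codimension at least $2$. Taking the union over the finitely many $\W$ and $U'$ gives the required closed subset.
\end{proof}

\end{document}
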